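\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\SL}{\mathbf{S}_L}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Typical finite-energy solutions to the defocusing energy subcritical wave equation scatter\footnote{MSC classes: 35L05, 35L71, 35B40, 35R60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in dimensions $3$ to $6$, for all powers $1+4/d<p<1+4/(d-2)$. The data have a finite energy; no symmetry, rate of decay or low frequency condition is imposed. We prove that asymptotic completeness in the energy space holds almost surely and generically. First, we construct a compact group that acts on $\dot H^1\times L^2$ and preserves the size of the data at each dyadic frequency, so that almost every point of every orbit leads to a scattering solution. Second, the scattering data form a dense $G_\delta$ set. For radial data the second result holds in the whole short range $1+2/(d-1)<p<1+4/(d-2)$.
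\end{abstract}

\section{Introduction}

\subsection{Background}

The subject of this paper is the large time behaviour of real-valued solutions to
\[
 \left\{\begin{array}{ll} \partial_t^2 u-\Delta u=-|u|^{p-1}u, & (x,t)\in\Rm^d\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1), & \end{array}\right.\quad (CP1)
\]
where $3\le d\le6$. We write $s_p=d/2-2/(p-1)$ for the scaling regularity, $p_c=1+4/(d-1)$ for the conformal power and $p_e=1+4/(d-2)$ for the energy critical power. The range $1+4/d<p<p_e$ is exactly the range $0<s_p<1$.

\paragraph{The energy space} Let
\[
 \Hs=\dot H^1\times L^2(\Rm^d),\qquad \Es=(\dot H^1\cap L^{p+1})\times L^2(\Rm^d).
\]
If $p<p_e$, all data in $\Es$ lead to global solutions (Ginibre--Velo \cite{GVglobal}) with a conserved energy
\[
 E=\int_{\Rm^d}\left(\frac12|\nabla u|^2+\frac12|u_t|^2+\frac1{p+1}|u|^{p+1}\right)dx .
\]
Let $\vec u=(u,u_t)$ and let $\SL(t)$ be the free wave group, which is unitary on $\Hs$. We say that $u$ \emph{scatters} in the positive time direction if there is $\vec u_+\in\Hs$ with
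\[
 \lim_{t\to+\infty}\left(\|\vec u(t)-\SL(t)\vec u_+\|_{\Hs}+\|u(t)\|_{L^{p+1}}\right)=0 .
\]
When $p=p_e$, a finite energy is enough for scattering (Bahouri--G\'erard \cite{BG}, Nakanishi \cite{Nak}). When $p<p_e$, the energy does not control the strength of the nonlinearity at large scales. The scattering theorems recalled below therefore make one of two additional assumptions.

\paragraph{A finite critical norm} Dodson \cite{Dod1,Dod2} proves scattering for radial data in $\dot H^{s_p}\times\dot H^{s_p-1}(\Rm^3)$ when $3\le p<5$. For $3<p<5$, Dodson--Lawrie--Mendelson--Murphy \cite{DLMM} treat non-radial solutions whose critical norm is known to stay bounded.

\paragraph{A finite weighted energy} Put
\[
 E_\kappa(u_0,u_1)=\int_{\Rm^d}(1+|x|)^\kappa\left(\frac12|\nabla u_0|^2+\frac12|u_1|^2+\frac1{p+1}|u_0|^{p+1}\right)dx .
\]
The classical results of Ginibre--Velo \cite{GVconf} and Hidano \cite{Hid} use $\kappa=2$. Yang \cite{Yang1} obtains scattering if
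\begin{equation}\label{yang range}
 \frac{1+\sqrt{d^2+4d-4}}{d-1}<p<p_e,\qquad \kappa>\max\{2-2s_p,1\},
\end{equation}
and conjectures that the right lower bound for $p$ in his theorem is $1+4/d$. In dimension three he reaches $p>2.3542$ for sufficiently localized data \cite{Yang2}. For $p>p_c$, R. Shen \cite{Shenhd} lowers $\kappa$ below $1$. These non-radial hypotheses all force the data into the critical Sobolev space.

\paragraph{Beyond the critical space} For radial data and $p\ge p_c$, R. Shen \cite{Shen3d,Shen} shows that every finite-energy solution approaches a free wave outside each forward light cone. He also shows that the solution scatters if and only if this free wave carries all the energy, and that this happens when $E_\kappa<\infty$ with $\kappa=\frac{4-(d-2)(p-1)}{p+1}$. Such data need not have a finite critical norm. Li--Shen \cite{LiShen} extend the last result to some powers below $p_c$. These works lead to the question of what survives when both the weight and the symmetry are dropped. We show that scattering is still the typical behaviour, in the sense of measure and in the sense of category.

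\subsection{The main idea}

As is usual for random data (see Burq--Tzvetkov \cite{BT}), we write $u=z+v$, where $z$ is a free wave. The energy of $z$ may decay arbitrarily slowly at infinity, so we never differentiate $z$ and use only its amplitude. The function $v$ solves the defocusing equation with a force of size $|v|^{p-1}|z|+|z|^p$. The argument has three ingredients.
\begin{itemize}
\item A single multiplier, tangent to the outgoing characteristic lines, bounds a weighted space-time integral of $|v|^{p+1}$ by a weighted $L^2$ norm of the force. The force can be absorbed when $p>1+4/d$.
\item A weak decay of the potential energy implies scattering in $\Hs$. Below the conformal power we use no scale-invariant norm. We use instead a Strichartz estimate which loses a power of the time, but leads to a \emph{sublinear} inequality.
\item If the data are spread at random over dyadic annuli of phase space, then the free wave decays almost like $t^{-(d-1)/2}(1+|t-|x||)^{-1/2}$, however the energy is shared among the annuli.
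\end{itemize}
The category statement follows from the first two ingredients and the upper semicontinuity of the energy that is not radiated.

\subsection{Main Results}

We begin with the randomization. Fix real, compactly supported orthonormal wavelets $\psi^1,\dots,\psi^{2^d-1}$ of class $C^k$, with $k=k(d)$ large. For an index $\nu=(\lambda,y,e,i)$, where $\lambda\in2^{\mathbb Z}$, $y\in\lambda\mathbb Z^d$, $1\le e\le 2^d-1$ and $i\in\{0,1\}$, let
\[
 \Phi_\nu=\left(\lambda^{1-\frac d2}\psi^e\big(\tfrac{x-y}\lambda\big),\,0\right)\ \hbox{ if } i=0,\qquad
 \Phi_\nu=\left(0,\,\lambda^{-\frac d2}\psi^e\big(\tfrac{x-y}\lambda\big)\right)\ \hbox{ if } i=1 .
\]
These pairs form a Riesz basis of $\Hs$. More generally (see Meyer \cite{Mey}),
\begin{equation}\label{wavelet norm}
 \Big\|\sum_\nu c_\nu\Phi_\nu\Big\|_{\dot H^s\times\dot H^{s-1}}^2\simeq\sum_\nu\lambda_\nu^{2(1-s)}c_\nu^2,\qquad 0\le s\le1 .
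\end{equation}

\begin{definition}\label{def group}
Let $A\ge3$ be an integer and put $\rho_\lambda=\max\{1,\lambda^A\}$. We divide the indices into the finite blocks
\begin{align*}
 B(\lambda,\rho_\lambda)&=\{\nu:\lambda_\nu=\lambda,\ |y_\nu|\le\rho_\lambda\};\\
 B(\lambda,\rho)&=\{\nu:\lambda_\nu=\lambda,\ \rho/2<|y_\nu|\le\rho\},\qquad \rho=2\rho_\lambda,4\rho_\lambda,\dots
\end{align*}
Let $\Gs_A=\prod_B O(\Rm^B)$ be the product of the orthogonal groups of the blocks, with its Haar probability measure. This compact group acts on $\Hs$: its factor $O(\Rm^B)$ acts on the coefficients $(c_\nu)_{\nu\in B}$.
\end{definition}

\begin{theorem}[Almost sure scattering]\label{main 1}
Let $3\le d\le6$ and $1+4/d<p<p_e$. There is a constant $A_0(d,p)$ with the following property. If $A\ge A_0$ and $(u_0,u_1)$ is any element of $\Hs$, then for almost every $g\in\Gs_A$ the pair $g(u_0,u_1)$ belongs to $\Es$, and the solution to (CP1) with these data scatters in both time directions.
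\end{theorem}

\begin{theorem}[Generic scattering]\label{main 2}
Let $3\le d\le6$ and $1+2/(d-1)<p<p_e$.
\begin{itemize}
\item[(a)] For all $(u_0,u_1)\in\Es$, the pair $\SL(-t)\vec u(t)$ has weak limits $\mathbf W_\pm(u_0,u_1)$ in $\Hs$ as $t\to\pm\infty$. The solution scatters as $t\to\pm\infty$ if and only if $\frac12\|\mathbf W_\pm(u_0,u_1)\|_{\Hs}^2=E$.
\item[(b)] If $p>1+4/d$, the data whose solutions scatter in both time directions form a dense $G_\delta$ subset of $\Es$. They are exactly the points at which both maps $\mathbf W_\pm:\Es\to\Hs$ are continuous in norm.
\item[(c)] If $\Es$ is replaced by its radial subspace, the conclusions of (b) hold in the whole range $1+2/(d-1)<p<p_e$.
\end{itemize}
\end{theorem}

Theorem \ref{main 1} and Theorem \ref{main 2}(b) rest on a deterministic criterion. Define
\begin{equation}\label{def delta}
 \delta_*(d,p)=\max\left\{0,\ \frac{4-(d-1)(p-1)}{4-(d-3)(p-1)}\right\}.
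\end{equation}

\begin{theorem}[Scattering by linear dispersion]\label{main 3}
Let $3\le d\le6$ and $1+4/d<p<p_e$. There is a constant $\eps=\eps(d,p)>0$ with the following property. Suppose that $(u_0,u_1)=(v_0,v_1)+(z_0,z_1)$, where both pairs are in $\Hs$ and
\begin{itemize}
\item[(i)] $E_\kappa(v_0,v_1)<\infty$ for some $\kappa>1+\delta_*(d,p)$;
\item[(ii)] for some $K<\infty$, the free wave $z$ with data $(z_0,z_1)$ satisfies
\begin{equation}\label{z decay}
 |z(x,t)|\le K(1+t+|x|)^{-\frac{d-1}2+\eps}\,\big(1+\big|t-|x|\big|\big)^{-\frac12},\qquad t\ge0 .
\end{equation}
\end{itemize}
Then $(u_0,u_1)\in\Es$ and the solution to (CP1) scatters in the positive time direction.
\end{theorem}

\begin{remark}
The group $\Gs_A$ improves the pointwise size of the data, but it gives neither a weighted energy nor a critical norm. For example, choose coefficients so that $\sum_{\nu\in B}c_\nu^2=j^{-2}$ both for $B=B(1,2^j)$ and for $B=B(2^j,2^{Aj})$, for each $j\ge1$. By \eqref{wavelet norm}, no point of this orbit lies in $\dot H^s\times\dot H^{s-1}$ for any $s\in[0,1)$. Since wavelets have mean zero, Poincar\'e's inequality gives, for large $\rho$,
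\[
 \sum_{\nu\in B(1,\rho)}c_\nu^2\lesssim\int_{|x|>\rho/4}\left(|\nabla u_0|^2+|u_1|^2\right)dx .
\]
Hence $E_\kappa=\infty$ on the whole orbit for every $\kappa>0$. Nevertheless almost all of these non-radial solutions scatter.
\end{remark}

\begin{remark}
Let $\xi_\nu$ be independent standard Gaussian variables, let $A\ge A_0$, and let $\sigma_B$ be any numbers with $\sum_B\sigma_B^2\,\#B<\infty$. Then the solution with data $\sum_B\sigma_B\sum_{\nu\in B}\xi_\nu\Phi_\nu$ scatters almost surely. This follows from Theorem \ref{main 1} by conditioning on the lengths of the vectors $(\xi_\nu)_{\nu\in B}$.
\end{remark}

\begin{remark}
The case $z=0$ of Theorem \ref{main 3} covers the range of $p$ proposed in \cite{Yang1}, as far as the energy norm is concerned, and $\kappa=4/3$ is always enough. If $p<p_c$, then $1+\delta_*<2-2s_p$, so the weight is smaller than in \eqref{yang range}. In particular, tails of size $|x|^{-2/(p-1)}$ with any smooth angular profile are allowed, although they are not in $\dot H^{s_p}$. Below the conformal power, the scattering outside the critical space found in \cite{Shen3d,Shen} therefore needs no symmetry. The lower bound for $p$ in Theorem \ref{main 2}(c) is the threshold of long range behaviour; see Glassey \cite{Gla}.
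\end{remark}

\begin{remark}
Random rotations of finite-dimensional blocks come from Burq--Lebeau \cite{BL}. The use of cells of a non-standard size, which here is the role of $A$, follows the narrowed randomizations of J. Shen--Soffer--Wu \cite{SSW} and J. Shen--Wu \cite{SW} for Schr\"odinger equations. Almost sure scattering for the energy critical wave equation is proved in \cite{DLM,Bri}, among other works. The obstacle there is the lack of regularity, while here it is the lack of control at large scales.
\end{remark}

\begin{remark}
We do not prove that every finite-energy solution scatters, even in the radial case. By Theorem \ref{main 2}, that statement is equivalent to the norm continuity of $\mathbf W_\pm$. We also make no claim that $A_0$, or the bound $p>1+4/d$, is optimal.
\end{remark}

\subsection{Structure of this paper}
Section 2 lists the known results that we use. Section 3 proves the weighted estimate for the forced equation. Section 4 shows that randomized free waves satisfy \eqref{z decay}. The three theorems are proved in Section 5.

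\section{Preliminary Results}

\subsection{Notations}
\paragraph{Weights} For $t\ge0$ we write
\[
 r=|x|,\qquad \eta=t-r,\qquad R=1+t+r,\qquad \jp{s}=1+|s| .
\]
A dyadic decomposition in $R$ shows that, for $\beta\ge0$,
\begin{equation}\label{integrable}
 \int_0^\infty\!\!\int_{\Rm^d}R^{-\alpha}\jp\eta^{-\beta}\,dx\,dt<\infty\qquad\hbox{if }\ \alpha>d+\max\{1-\beta,0\}.
\end{equation}

\paragraph{Exponents} We put $f(u)=|u|^{p-1}u$, $D=(-\Delta)^{1/2}$ and
\[
 \gamma=\frac{(d-1)(p-1)}2,\qquad q_0=\frac{2(d+1)}{d-1},\qquad q_1=\frac{2(d+1)}{d-2}.
\]
Thus $p>1+2/(d-1)$ means $\gamma>1$. The fraction in \eqref{def delta} is a decreasing function of $p\in(1,p_e)$, and it equals $1/3$ at $p=1+4/d$. At that power $\gamma-1=(d-2)/d\ge1/3$. Therefore
\begin{equation}\label{one third}
 \delta_*(d,p)<\tfrac13<\gamma-1\qquad\hbox{if }\ 1+4/d<p<p_e .
\end{equation}

\paragraph{The $\lesssim$ symbol} We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. The constant may depend on $d$, $p$ and other parameters that have been fixed. Subscripts emphasize a dependence.

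\subsection{Technical Lemmata}

We call $(a,b)$ \emph{admissible} if $2<a,b<\infty$ and $\frac2a+\frac{d-1}b\le\frac{d-1}2$. We call it \emph{radially admissible} if $2<a,b<\infty$ and $\frac1a+\frac{d-1}b<\frac{d-1}2$. Let $\sigma(a,b)=\frac d2-\frac db-\frac1a$.

\begin{lemma}[Strichartz estimates]\label{strichartz}
Let $(a,b)$ and $(\tilde a,\tilde b)$ be admissible. Suppose that $\partial_t^2u-\Delta u=F$ on a time interval $I$, and put $N=\|D^{\sigma(\tilde a,\tilde b)}F\|_{L^{\tilde a'}L^{\tilde b'}(I\times\Rm^d)}$. Then for all $t,t_0\in I$,
\[
 \|D^{1-\sigma(a,b)}u\|_{L^aL^b(I\times\Rm^d)}\lesssim\|\vec u(t_0)\|_{\Hs}+N,\qquad
 \|\SL(-t)\vec u(t)-\SL(-t_0)\vec u(t_0)\|_{\Hs}\lesssim N .
\]
The constants do not depend on $I$. If $u$ is radial, radially admissible pairs may also be used.
\end{lemma}

The general case is in Ginibre--Velo \cite{GVstr}. The radial case follows from the homogeneous estimate in Sterbenz \cite{Ste} by duality and the Christ--Kiselev lemma \cite{CK}. The pairs $(q_0,q_0)$ and $(q_1,q_1)$ are admissible, with $\sigma=1/2$ and $\sigma=1$ respectively.

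\begin{lemma}[Chain rule, Christ--Weinstein \cite{CW}]\label{chain}
Let $0<\sigma<1$ and $1<b,b_1,b_2<\infty$ with $1/b=1/b_1+1/b_2$. Then $\|D^\sigma f(u)\|_{L^b}\lesssim\||u|^{p-1}\|_{L^{b_1}}\|D^\sigma u\|_{L^{b_2}}$.
\end{lemma}

\begin{lemma}[Decay of free waves]\label{free decay}
Let $\phi$ be a free wave and $t\ge0$.
\begin{itemize}
\item[(a)] If the data are compactly supported and of class $C^k$, with $k=k(d)$ large, then $\phi$ vanishes for $r>t+C$ and $|\phi|+|\nabla_{x,t}\phi|\lesssim_\phi(1+t)^{-\frac{d-1}2}\jp\eta^{-1}$.
\item[(b)] If the Fourier transforms of the data are in $C_0^\infty(\Rm^d\setminus\{0\})$, then $|\phi_t|\lesssim_\phi R^{-\frac{d-1}2}\jp\eta^{-3}$.
\end{itemize}
\end{lemma}

Both parts are classical. Part (a) holds even with the factor $\jp\eta^{-(d-1)/2}$; see H\"ormander \cite[Section 6.2]{Hor}. Part (b) is the usual stationary phase estimate.

\subsection{Global existence and energy flux}

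\begin{proposition}[Ginibre--Velo \cite{GVglobal}]\label{global}
Let $3\le d\le6$ and $1<p<p_e$. For data in $\Es$, (CP1) has a unique global solution with $\vec u\in C(\Rm;\Hs)$ and constant energy $E$. Radial data give radial solutions. If a sequence of data converges in $\Es$, then for each $t$ the corresponding pairs $\vec u_n(t)$ converge to $\vec u(t)$ weakly in $\Hs$. On every time interval $I$ of length one,
\begin{equation}\label{local bounds}
 \|f(u)\|_{L^1L^2(I\times\Rm^d)}+\|u\|_{L^{q_1}(I\times\Rm^d)}\lesssim_E1 .
\end{equation}
\end{proposition}

If $p\le d/(d-2)$, the first bound in \eqref{local bounds} follows from $p+1\le2p\le2d/(d-2)$. For larger $p$ it comes from the contraction argument in $L^{\frac{2p}{(d-2)p-d}}L^{2p}$; see \cite[Section 2.3]{Shen}. This is the reason for the restriction $d\le6$. By Duhamel's formula and Minkowski's inequality, the first bound implies the second. It also implies that all the norms of $u$ in Lemma \ref{strichartz} are finite on bounded time intervals.

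The energy flux through a forward light cone is at most $E$, and it controls the potential energy on the cone; see \cite[Section 2.4]{Shen}. We integrate this bound over the cones $t-r=\eta$ against $\jp\eta^{-2}d\eta$ and obtain
\begin{equation}\label{flux}
 \int_0^\infty\!\!\int_{\Rm^d}\jp\eta^{-2}|u|^{p+1}\,dx\,dt\lesssim E .
\end{equation}

\section{Weighted Estimate along Characteristic Lines}

Let $\Omega_T=\{(x,t):t\ge0,\ t+|x|\le T\}$. When $F=0$, an estimate of the following type is due to Yang \cite{Yang1}. He combines the $r$-weighted multipliers of Dafermos--Rodnianski \cite{DR} with local energy decay and a pigeonhole argument. We use one multiplier, which contains a ghost weight in the sense of Alinhac \cite{Ali}. As a result the force is paired only with the outgoing derivative.

\begin{proposition}\label{weighted}
Let $p<p_e$, $0<\delta<\min\{1,\gamma-1\}$ and $\eps>0$. Suppose that $\vec v\in C([0,\infty);\Hs)$, that $f(v)$ and $F$ are in $L^1_tL^2_x$ on compact sets, and that
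\[
 \partial_t^2v-\Delta v+f(v)=F,\qquad \vec v(0)=(v_0,v_1).
\]
Then, with a constant independent of $v$ and $T$,
\begin{equation}\label{weighted estimate}
 \iint_{\Omega_T}R^\delta|v|^{p+1}dx\,dt\lesssim E_{1+\delta}(v_0,v_1)+\iint_{\Omega_T}R^{1+\delta}\jp\eta^{1+\eps}|F|^2dx\,dt .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The multiplier.} Let $L=\partial_t+\partial_r$ and $\Lb=\partial_t-\partial_r$. Define
\[
 h(r,t)=r\,\tau^\delta\chi(\eta),\qquad \tau=1+\max\{t,r\},\qquad \chi(\eta)=1+\int_\eta^\infty\jp s^{-1-\eps}ds .
\]
The function $h$ is locally Lipschitz, $\chi\simeq1$ and $r\le\tau\simeq R$. Almost everywhere we have $L\tau=1$, $\Lb\tau\le1$, $L\eta=0$ and $\Lb\eta=2$. Hence
\begin{align}
 Lh&=\tau^\delta\chi\left(1+\frac{\delta r}\tau\right)\le(1+\delta)\frac hr,\label{Lh}\\
 -\Lb h&\ge(1-\delta)\tau^\delta\chi+2r\tau^\delta\jp\eta^{-1-\eps}\gtrsim R^{1+\delta}\jp\eta^{-1-\eps}.\label{Lbh}
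\end{align}
The last inequality uses $r+\jp\eta\gtrsim R$.

\emph{The identity.} Assume first that $v$ is smooth in $x$. Write $x=r\theta$ and put $w=r^{\frac{d-1}2}v$, $\mu_d=(d-1)(d-3)/4\ge0$. Then
\[
 \Lb Lw+r^{-2}(-\Delta_\theta+\mu_d)w+r^{-\gamma}f(w)=r^{\frac{d-1}2}F .
\]
We introduce three nonnegative functions of $(r,t)$:
\[
 J=\int_{\mathbb S^{d-1}}|Lw|^2d\theta,\qquad P=\int_{\mathbb S^{d-1}}\left(|\nabla_\theta w|^2+\mu_dw^2\right)d\theta,\qquad G=\frac2{p+1}\int_{\mathbb S^{d-1}}|w|^{p+1}d\theta .
\]
Multiplying the equation by $2hLw$ and integrating over the sphere gives
\begin{align*}
 \Lb(hJ)&+L\big(h\,r^{-2}P+h\,r^{-\gamma}G\big)+(-\Lb h)J\\
 &+\left(\frac{2h}r-Lh\right)r^{-2}P+\left(\frac{\gamma h}r-Lh\right)r^{-\gamma}G=2h\int_{\mathbb S^{d-1}}r^{\frac{d-1}2}F\,Lw\,d\theta .
\end{align*}
We integrate this over the triangle $r,t>0$, $r+t<T$. The side $r=0$ contributes nothing, because $hJ$, $hr^{-2}P$ and $hr^{-\gamma}G$ are $O(r^{d-2})$. On the side $r+t=T$ the field $\Lb$ is tangent and $L$ points outward, so the contribution is nonnegative. The side $t=0$ contributes a term whose absolute value is at most a constant times
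\[
 \mathcal I=\int_{|x|<T}(1+r)^{1+\delta}\left(|\nabla v_0|^2+|v_1|^2+\frac{|v_0|^2}{r^2}+|v_0|^{p+1}\right)dx .
\]
By \eqref{Lh} and $1+\delta<\min\{2,\gamma\}$, the coefficient of $r^{-2}P$ is nonnegative and the coefficient of $r^{-\gamma}G$ is $\gtrsim R^\delta$. Note that $r^{-\gamma}|w|^{p+1}=r^{d-1}|v|^{p+1}$. Let
\[
 \mathbf Lv=r^{-\frac{d-1}2}Lw=v_t+v_r+\frac{d-1}{2r}v .
\]
Using \eqref{Lbh} and $h\lesssim R^{1+\delta}$, we arrive at
\begin{equation}\label{before CS}
 \iint_{\Omega_T}\left(\frac{R^{1+\delta}}{\jp\eta^{1+\eps}}|\mathbf Lv|^2+R^\delta|v|^{p+1}\right)dx\,dt\lesssim\mathcal I+\iint_{\Omega_T}R^{1+\delta}|\mathbf Lv|\,|F|\,dx\,dt .
\end{equation}

\emph{The general case.} Let $v^{(n)}=v*\varphi_n$ be a mollification in $x$. It solves the equation with the force $(F-f(v))*\varphi_n+f(v^{(n)})$. This force converges to $F$ in $L^1_tL^2_x$ on compact sets, since $v$ is locally in $L^p_tL^{2p}_x$. Moreover $\vec v^{(n)}\to\vec v$ in $C([0,T];\Hs)$, so $\mathbf Lv^{(n)}\to\mathbf Lv$ in $C([0,T];L^2)$ by Hardy's inequality. The potential terms converge by the Sobolev embedding. Thus \eqref{before CS} holds for $v$, and its left hand side is finite.

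Hardy's inequality with the weights $1$ and $r^{1+\delta}$ gives $\mathcal I\lesssim E_{1+\delta}(v_0,v_1)$. Finally we apply the Cauchy--Schwarz inequality to the last term of \eqref{before CS} and absorb the factor containing $\mathbf Lv$. This proves \eqref{weighted estimate}.
\end{proof}

\section{Randomized Linear Solutions}

The purpose of this section is the following result.

\begin{proposition}\label{random decay}
Let $A\ge3$ and $(u_0,u_1)\in\Hs$. For almost every $g\in\Gs_A$ there is $K<\infty$ such that the free wave $z$ with data $g(u_0,u_1)$ satisfies
\[
 |z(x,\pm t)|\le KR^{-\frac{d-1}2+\frac3A}\jp\eta^{-\frac12},\qquad t\ge0 .
\]
\end{proposition}

Let $z_\nu$ be the free wave with data $\Phi_\nu$. It is either even or odd in $t$, so the same proof applies to both signs and we consider only $z(x,t)$. We first estimate the mean square of these waves over one block.

\begin{lemma}\label{block average}
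For every block $B=B(\lambda,\rho)$ and all $t\ge0$,
\[
 \frac1{\#B}\sum_{\nu\in B}\left(|z_\nu|^2+\lambda^2|\nabla_{x,t}z_\nu|^2\right)\lesssim\min\{\lambda,\lambda^{-1}\}^2\,R^{1-d+\frac4A}\jp\eta^{-1}.
\]
\end{lemma}

\begin{proof}
Denote the left hand side by $\Sigma$. By Lemma \ref{free decay}(a) and scaling, $z_\nu$ vanishes unless $|x-y_\nu|\le t+C\lambda$, and
\[
 |z_\nu|^2+\lambda^2|\nabla_{x,t}z_\nu|^2\lesssim\lambda(t+\lambda)^{1-d}\Big\langle\frac{t-|x-y_\nu|}\lambda\Big\rangle^{-2}.
\]
We have $\rho\ge\max\{1,\lambda\}$ and $\#B\simeq(\rho/\lambda)^d$. Comparing the sum over the lattice $\lambda\mathbb Z^d$ with an integral, we get
\[
 \Sigma\lesssim\lambda(t+\lambda)^{1-d}\rho^{-d}\int_{|y|\le C\rho,\ |x-y|\le t+C\lambda}\Big\langle\frac{t-|x-y|}\lambda\Big\rangle^{-2}dy .
\]
Use polar coordinates centred at $x$, with radius $\ell=|x-y|$. Only radii with $|\ell-r|\le C\rho$ and $\ell\le t+C\lambda$ occur. The part of such a sphere in the ball $|y|\le C\rho$ has area at most a constant times
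\[
 \min\{t+\lambda,\rho\}^{d-1}\lesssim\left(\frac{(t+\lambda)\rho}{t+\rho}\right)^{d-1}.
\]
Furthermore
\[
 \int_{|\ell-r|\le C\rho}\Big\langle\frac{t-\ell}\lambda\Big\rangle^{-2}d\ell\lesssim\frac{\lambda\rho}{\rho+|\eta|}.
\]
Indeed, this integral is always $O(\lambda)$, and it is $O(\rho\lambda^2/\eta^2)$ when $|\eta|\ge2C\rho$. Altogether,
\[
 \Sigma\lesssim\lambda^2(t+\rho)^{1-d}(\rho+|\eta|)^{-1}.
\]
If $\Sigma\ne0$, then $r\le t+C\rho$ and thus $R\lesssim t+\rho$. This proves the lemma for $\lambda\le1$. For $\lambda>1$ we have $\rho\ge\lambda^A$, hence $\lambda^2\le\lambda^{-2}(t+\rho)^{4/A}$. The lemma follows because $1-d+4/A<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{random decay}]
Write $(u_0,u_1)=\sum c_\nu\Phi_\nu$ and let $c_B$ be the length of the vector $(c_\nu)_{\nu\in B}$. By linearity we may assume $\sum_Bc_B^2\le1$. The coefficients of $g(u_0,u_1)$ in the block $B$ are $c_B\omega^B$, where the vectors $\omega^B$ are independent and uniformly distributed on the unit spheres of $\Rm^B$.

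If $\omega$ is uniformly distributed on the unit sphere of $\Rm^n$, then
\[
 \mathbb E\,\omega_1^{2j}=\frac{(2j-1)!!}{n(n+2)\cdots(n+2j-2)}\le\frac{(2j-1)!!}{n^j},
\]
and the odd moments vanish. Hence $\mathbb E\,e^{\omega\cdot\xi}\le e^{|\xi|^2/(2n)}$ for all $\xi\in\Rm^n$. By independence, this gives for any vectors $\xi^B\in\Rm^B$ and any $q<\infty$
\begin{equation}\label{khinchin}
 \Big\|\sum_Bc_B\,\omega^B\cdot\xi^B\Big\|_{L^q(\Gs_A)}^2\lesssim_q\sum_Bc_B^2\frac{|\xi^B|^2}{\#B}\le\sup_B\frac{|\xi^B|^2}{\#B}.
\end{equation}

Let $z^\lambda$ be the part of $z$ that comes from the indices of scale $\lambda$. It is a locally finite sum of $C^1$ functions, and $z=\sum_\lambda z^\lambda$ in $C(\Rm;\dot H^1)$. Fix $q>A(d+1)$ and put $W=R^{-\frac{d-1}2+\frac2A}\jp\eta^{-1/2}$. By \eqref{khinchin} and Lemma \ref{block average}, at each point $(x,t)$ we have
\[
 \|z^\lambda\|_{L^q(\Gs_A)}+\lambda\|\nabla_{x,t}z^\lambda\|_{L^q(\Gs_A)}\lesssim\min\{\lambda,\lambda^{-1}\}\,W .
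\]
Divide $\Rm^d\times[0,\infty)$ into unit cubes $Q$. On each cube, $R$ and $W$ are comparable to their values $R_Q$ and $W_Q$ at the centre. The Sobolev embedding on subcubes of side $\ell=\min\{\lambda,1\}$ gives
\[
 \sup_Q|z^\lambda|\lesssim\ell^{-\frac{d+1}q}\left(\|z^\lambda\|_{L^q(Q)}+\lambda\|\nabla_{x,t}z^\lambda\|_{L^q(Q)}\right).
\]
Let $Z_Q=\sum_\lambda\sup_Q|z^\lambda|$. By Fubini's theorem and $q>d+1$,
\[
 \|Z_Q\|_{L^q(\Gs_A)}\lesssim W_Q\sum_{\lambda\in2^{\mathbb Z}}\min\left\{\lambda^{1-\frac{d+1}q},\lambda^{-1}\right\}\lesssim W_Q .
\]
Since $q/A>d+1$, we conclude that
\[
 \mathbb E\sum_Q\left(\frac{Z_Q}{R_Q^{1/A}W_Q}\right)^q\lesssim\sum_QR_Q^{-q/A}<\infty .
\]
Thus $\sup_QZ_Q/(R_Q^{1/A}W_Q)$ is almost surely finite, which is the desired bound.
\end{proof}

\section{Global behaviour of solutions}

\subsection{Scattering by decay of the potential energy}

The case $p\ge p_c$ of the next proposition is standard; compare \cite{Yang1,Shenhd}. The main point is the case $p<p_c$.

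\begin{proposition}\label{criterion}
Let $3\le d\le6$ and $1+2/(d-1)<p<p_e$. Let $u$ be a finite-energy solution to (CP1) such that
\begin{equation}\label{potential decay}
 \int_0^\infty\!\!\int_{\Rm^d}(1+t)^\delta|u|^{p+1}\,dx\,dt<\infty .
\end{equation}
Assume either that $\delta>\delta_*(d,p)$, or that $u$ is radial and $\delta>0$. Then $u$ scatters in the positive time direction.
\end{proposition}

\begin{proof}
It is enough to show that $\SL(-t)\vec u(t)$ converges in $\Hs$. Once this is known, energy conservation shows that $\|u(t)\|_{L^{p+1}}$ has a limit, and \eqref{potential decay} forces the limit to be zero. All norms below are taken over $I\times\Rm^d$.

\emph{The case $p\ge p_c$.} The exponent $q_p=(d+1)(p-1)/2$ satisfies $p+1\le q_p<q_1$. Let $I=[T,T']$ and $X=\|u\|_{L^{q_1}}+\|D^{1/2}u\|_{L^{q_0}}$. Since $1/q_0'=1/q_0+2/(d+1)$, Lemma \ref{chain} and H\"older's inequality give
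\[
 N:=\|D^{1/2}f(u)\|_{L^{q_0'}}\lesssim\|u\|_{L^{q_p}}^{p-1}\|D^{1/2}u\|_{L^{q_0}}\lesssim\|u\|_{L^{p+1}}^\alpha X^{p-\alpha}
\]
for some $\alpha\in(0,p-1]$. By Lemma \ref{strichartz} we also have $X\lesssim E^{1/2}+N$. The norm $\|u\|_{L^{p+1}}$ tends to zero as $T\to\infty$, uniformly in $T'$. A continuity argument in $T'$ therefore gives $X\lesssim E^{1/2}$ for large $T$. It follows that $N\to0$ uniformly in $T'$, and the second estimate of Lemma \ref{strichartz} gives the convergence.

\emph{The case $p<p_c$.} Let $q=p+1$, so that $\frac{2d}{d-1}<q<q_0$. In general we use the admissible pair $(a,q)$ given by $\frac1a=\frac{d-1}2(\frac12-\frac1q)$. For this pair
\begin{equation}\label{exponents}
 \sigma:=\sigma(a,q)=\frac{(d+1)(p-1)}{4q},\qquad \frac1q-\frac1a=\frac12-\sigma .
\end{equation}
If $u$ is radial we take $a=q$ instead. The pair $(q,q)$ is radially admissible, and $\sigma:=\sigma(q,q)=\frac d2-\frac{d+1}q$. In both cases $0<\sigma<1/2$ and $a\ge q$.

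Let $I=[T,2T]$ with $T\ge1$, and put
\[
 \Lambda=T^{\frac1q-\frac1a},\qquad m=\|u\|_{L^q},\qquad Y=\|D^{1-\sigma}u\|_{L^q},\qquad N=\Lambda\|D^\sigma f(u)\|_{L^{q'}} .
\]
The number $Y$ is finite, by the comment after Proposition \ref{global}. Lemma \ref{strichartz} and H\"older's inequality in time give
\begin{equation}\label{lossy}
 Y\lesssim\Lambda(E^{1/2}+N),\qquad \sup_{t\in I}\|\SL(-t)\vec u(t)-\SL(-T)\vec u(T)\|_{\Hs}\lesssim N .
\end{equation}
Let $\beta=\sigma/(1-\sigma)\in(0,1)$. Since $1/q'=(p-1)/q+1/q$, Lemma \ref{chain} and interpolation yield
\[
 N\lesssim\Lambda m^{p-1}\|D^\sigma u\|_{L^q}\lesssim\Lambda m^{p-\beta}Y^\beta .
\]
In particular $N$ is finite. Together with \eqref{lossy} this gives
\begin{equation}\label{sublinear}
 N\lesssim\Theta\,(E^{1/2}+N)^\beta,\qquad \Theta=\Lambda^{1+\beta}m^{p-\beta}.
\end{equation}

We claim that $\Theta\lesssim T^{-c}$ for some $c>0$. By \eqref{potential decay} we have $m^q\lesssim T^{-\delta}$. In the radial case $\Lambda=1$, and the claim follows at once. In the general case $\Theta^{1-\sigma}=\Lambda m^{p-\sigma q}$, so \eqref{exponents} gives
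\[
 \Theta^{4q(1-\sigma)}=T^{4-(d-1)(p-1)}\,(m^q)^{4-(d-3)(p-1)}\lesssim T^{-[4-(d-3)(p-1)](\delta-\delta_*)} .
\]
This proves the claim. Because $\beta<1$ and $N<\infty$, \eqref{sublinear} shows first that $N$ is bounded uniformly in $T$, and then that $N\lesssim T^{-c}$. We sum the second estimate in \eqref{lossy} over dyadic values of $T$ and obtain the convergence.
\end{proof}

\subsection{Scattering by linear dispersion}

\paragraph{Proof of Theorem \ref{main 3}} Let
\[
 \delta_1=\min\left\{\frac13,\frac{5-p}6\right\},\qquad \delta=\min\{\delta_1,\kappa-1\}.
\]
If $p\le3$, then $\delta_1=1/3$; if $p>3$, then $\delta_*=0$. So \eqref{one third} gives $\delta_*<\delta<\min\{1,\gamma-1\}$. Each smallness condition on $\eps$ below can be imposed with $\delta_1$ in place of $\delta$. Hence $\eps$ depends only on $d$ and $p$.

By \eqref{z decay} we have $|z_0|\lesssim(1+r)^{-d/2+\eps}$. For small $\eps$ this gives $z_0\in L^{p+1}$, so $(u_0,u_1)\in\Es$. The function $v=u-z$ has data $(v_0,v_1)$ and solves
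\[
 \partial_t^2v-\Delta v+f(v)=F,\qquad |F|=|f(v)-f(v+z)|\lesssim|z|^p+|v|^{p-1}|z| .
\]
Since $z$ is bounded, \eqref{local bounds} shows that Proposition \ref{weighted} applies. Let $M(T)$ be the left hand side of \eqref{weighted estimate}; it is finite. Using \eqref{z decay} and $\jp\eta\le R$, we obtain
\begin{equation}\label{M inequality}
 M(T)\le C+C\iint_{\Omega_T}\frac{R^{1+\delta+(2p+1)\eps-(d-1)p}}{\jp\eta^{p-1}}\,dx\,dt+C\iint_{\Omega_T}R^{\delta+2-d+3\eps}|v|^{2p-2}\,dx\,dt ,
\end{equation}
where $C$ depends on $K$ and $E_\kappa(v_0,v_1)$ but not on $T$.

\emph{The first integral.} By \eqref{integrable}, it is bounded for small $\eps$ provided that
\[
 \delta<(d-1)p-1-d-\max\{2-p,0\}.
\]
If $p\ge2$, the right hand side is $2(\gamma-1)$. If $p<2$, it is $d(p-1)-3>1$. In both cases the condition holds.

\emph{The second integral.} We claim that for each $c>0$ it is at most $cM(T)+C_c$, with $C_c$ independent of $T$. There are three cases.
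\begin{itemize}
\item If $p<3$, then $2p-2<p+1$, and Young's inequality gives
\[
 R^{2-d+3\eps}|v|^{2p-2}\le c|v|^{p+1}+C_cR^{-(d-2-3\eps)\frac{p+1}{3-p}} .
\]
The assumption $p>1+4/d$ is equivalent to $(d-2)\frac{p+1}{3-p}>d+2$. Thus, for small $\eps$, the product of the last term with $R^\delta$ is integrable by \eqref{integrable}.
\item If $p=3$, then $d=3$ and $2p-2=p+1$. We have $R^{-1+3\eps}\le c$ outside a compact set, and $|v|^4$ is integrable on that set.
\item If $3<p<5$, then $d=3$ and $p+1<2p-2<8=q_1$. Young's inequality gives
\[
 R^{-1+3\eps}|v|^{2p-2}\le c|v|^{p+1}+C_cR^{-(1-3\eps)\frac{7-p}{p-3}}|v|^8 .
\]
Here $\frac{7-p}{p-3}=1+\frac{2(5-p)}{p-3}>1+\delta_1$. For small $\eps$, the product of the last term with $R^\delta$ is therefore at most $C_c(1+t)^{-b}|v|^8$ with $b>1$. The $L^8$ norms of $u$ and $z$ over unit time intervals are uniformly bounded, by \eqref{local bounds} and Lemma \ref{strichartz}. Hence this function is integrable.
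\end{itemize}
The claim follows. We choose $c$ small in \eqref{M inequality}, absorb the term $CcM(T)$ and let $T\to\infty$. This gives
\[
 \int_0^\infty\!\!\int_{\Rm^d}R^\delta|v|^{p+1}\,dx\,dt<\infty .
\]
The same integral of $z$ is finite for small $\eps$. This follows from \eqref{z decay} and \eqref{integrable}, because $\frac{p+1}2>1$ and $\frac{(d-1)(p+1)}2-\delta=d+\gamma-1-\delta>d$. Thus $u=v+z$ satisfies \eqref{potential decay} with $\delta>\delta_*$, and Proposition \ref{criterion} completes the proof. \qed

\paragraph{Proof of Theorem \ref{main 1}} Let $\eps$ be the constant in Theorem \ref{main 3} and put $A_0=\max\{3,3/\eps\}$. Let $z$ be the free wave with data $g(u_0,u_1)$. By Proposition \ref{random decay}, for almost every $g$ both $z(x,t)$ and $z(x,-t)$ satisfy \eqref{z decay}. We apply Theorem \ref{main 3} with $(v_0,v_1)=0$ to the solution and to its time reversal. \qed

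\subsection{Generic scattering}

It remains to prove Theorem \ref{main 2}. We write the argument for the positive time direction; the negative one follows by time reversal.

\paragraph{The weak limit} Let $\phi$ be a free wave as in Lemma \ref{free decay}(b). The data of such waves are dense in $\Hs$. Duhamel's formula gives, for $1\le T<T'$,
\[
 \Big[\big(\SL(-t)\vec u(t),\vec\phi(0)\big)_{\Hs}\Big]_{t=T}^{t=T'}=-\int_T^{T'}\!\!\int_{\Rm^d}f(u)\phi_t\,dx\,dt .
\]
By H\"older's inequality, \eqref{flux} and Lemma \ref{free decay}(b),
\begin{align*}
 \int_T^\infty\!\!\int_{\Rm^d}|u|^p|\phi_t|\,dx\,dt
 &\lesssim E^{\frac p{p+1}}\left(\int_T^\infty\!\!\int_{\Rm^d}\jp\eta^{2p}|\phi_t|^{p+1}dx\,dt\right)^{\frac1{p+1}}\\
 &\lesssim_\phi E^{\frac p{p+1}}\left(\int_T^\infty\!\!\int_0^\infty R^{-\gamma}\jp\eta^{-p-3}dr\,dt\right)^{\frac1{p+1}}
 \lesssim E^{\frac p{p+1}}\,T^{-\frac{\gamma-1}{p+1}} .
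\end{align*}
Since $\gamma>1$, the inner product $(\SL(-t)\vec u(t),\vec\phi(0))_{\Hs}$ converges as $t\to+\infty$, uniformly for data in a bounded subset of $\Es$. As $\|\vec u(t)\|_{\Hs}^2\le2E$, the weak limit $\mathbf W_+(u_0,u_1)$ exists and its norm is at most $\sqrt{2E}$.

For fixed $t$ the inner product is a continuous function of the data, by Proposition \ref{global}. The uniform convergence then shows that $\mathbf W_+$ maps convergent sequences in $\Es$ to weakly convergent sequences in $\Hs$, with the corresponding limit. Consequently $\|\mathbf W_+\|_{\Hs}$ is lower semicontinuous, and the defect
\[
 \mathcal D_+=E-\frac12\|\mathbf W_+\|_{\Hs}^2
\]
is a nonnegative, upper semicontinuous function on $\Es$.

\paragraph{Proof of part (a)} If $u$ scatters, then $\vec u_+=\mathbf W_+(u_0,u_1)$, and energy conservation gives $\mathcal D_+=0$. Conversely, assume that $\mathcal D_+=0$. Then
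\[
 \frac12\|\SL(-t)\vec u(t)\|_{\Hs}^2+\frac1{p+1}\|u(t)\|_{L^{p+1}}^{p+1}=\frac12\|\mathbf W_+(u_0,u_1)\|_{\Hs}^2
\]
for all $t$. The norm is weakly lower semicontinuous. Hence the first term converges to the right hand side and the second term converges to zero. Weak convergence together with convergence of the norms is strong convergence, so $u$ scatters.

\paragraph{Proof of part (b)} By part (a), the data that scatter in the positive direction form the set $\bigcap_{n\ge1}\{\mathcal D_+<1/n\}$. This is a $G_\delta$ set, by upper semicontinuity. The same is true in the negative direction, and hence for the intersection of the two sets. By Theorem \ref{main 3} with $z=0$, this intersection contains $C_0^\infty\times C_0^\infty$, which is dense in $\Es$.

Suppose that $\mathcal D_+$ vanishes at $U\in\Es$ and that $U_n\to U$ in $\Es$. Then $\mathbf W_+(U_n)$ converges weakly to $\mathbf W_+(U)$, and
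\[
 \limsup_{n\to\infty}\|\mathbf W_+(U_n)\|_{\Hs}^2\le2E(U)=\|\mathbf W_+(U)\|_{\Hs}^2 .
\]
So the convergence is strong, and $\mathbf W_+$ is continuous at $U$. Conversely, if $\mathbf W_+$ is continuous at $U$, then so is $\mathcal D_+$. Since $\mathcal D_+$ vanishes on a dense set, $\mathcal D_+(U)=0$.

\paragraph{Proof of part (c)} The assumption $p>1+4/d$ was used in part (b) only to find a dense set of scattering data. Now let $1+2/(d-1)<p<p_e$, and let the data be radial, smooth and compactly supported. Proposition \ref{weighted} with $F=0$ gives \eqref{potential decay} for any $0<\delta<\min\{1,\gamma-1\}$. By the radial case of Proposition \ref{criterion}, the solution scatters. Such data are dense in the radial subspace of $\Es$, so the proof of part (b) applies in that subspace. \qed

\end{document}
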